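\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\sous}{\curvearrowleft}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\PL}{\mathtt{pL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Free pre-Lie algebras over any ring:\\ freeness needs divided powers}
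\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In characteristic zero, free pre-Lie algebras are free as Lie
  algebras. We show that this holds over a commutative ring if and
  only if the ring is a $\QQ$-algebra, and we prove a version with
  divided powers that holds over every ring: the integral dual of the
  Connes--Kreimer Hopf algebra is freely generated by an explicit set
  of forests, and also by sequences of divided powers. In
  characteristic $p$, free pre-Lie algebras with divided powers and
  free restricted pre-Lie algebras are free restricted Lie algebras.
\end{abstract}

\section*{Introduction}

A pre-Lie algebra over a commutative ring $R$ is an $R$-module with a
bilinear product $\sous$ whose associator
\begin{equation}
  (x \sous y) \sous z - x \sous (y \sous z)
\end{equation}
is symmetric in $y$ and $z$. The commutator of such a product is a Lie
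bracket. The free pre-Lie algebra $W_R$ on a non-empty set $D$ has a
basis of rooted trees with vertices coloured by $D$ \cite{CL,DL}.

Over a field of characteristic zero, the Lie algebra $W_R$ is free.
This is due to Foissy \cite{foissy} and, in the category of
$\sym$-modules, to Chapoton \cite{chapoton}. Bergeron and Livernet
\cite{BL} gave a basis of the generators for labelled trees, and
Dotsenko \cite{dotsenko} proved Chapoton's conjecture \cite{fine} that
the generators form the free operad on cyclic Lie elements. Related
freeness theorems are in \cite{DF}. To pass from labelled trees to
trees with repeated colours, one relies on the semisimplicity of
representations of the symmetric groups, and we know of no earlier
answer in positive characteristic or over $\ZZ$.

The aim of this article is to settle the question over every
commutative ring. The literal statement fails: $W_R$ is a free Lie
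algebra only when $R$ is a $\QQ$-algebra (Theorem \ref{main}). In
characteristic $p$ its homology $H_q$ is non-zero for every $q$, and we
find the exact degree where it starts (Theorem \ref{homology}). The
first relation has $3p$ vertices if there is one colour, and $2p$
vertices otherwise.

Freeness comes back once divided powers are allowed. The enveloping
algebra of $W_\QQ$ has a second integral form $\cA$, the dual of the
Connes--Kreimer Hopf algebra. We prove that $\cA$ is the free
associative ring on an explicit set of forests (Theorem
\ref{freealg}). We then prove that it is freely generated by sequences
of divided powers (Theorem \ref{curves}), which is the integral
counterpart of being the enveloping algebra of a free Lie algebra.
Dually, the Connes--Kreimer Hopf algebra is a quasi-shuffle algebra
over $\ZZ$.

Over $\QQ$, one recovers the theorem of Foissy and Chapoton, with
explicit free generators. In characteristic $p$, one finds that the
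free pre-Lie algebras with divided powers of Cesaro \cite{cesaro} and
the free restricted pre-Lie algebras of Dzhumadil'daev \cite{dzhu} are
free restricted Lie algebras (Theorem \ref{main}).

\medskip

The main tool is a total order on forests for which the leading terms
of products in $\cA$ form a free monoid and have coefficient $1$.

\section{Notations and rooted forests}

Fix a total order on $D$. A \textbf{tree} is an isomorphism class of
finite rooted trees with vertices coloured by $D$. Let $\cT$ be the set
of trees. A \textbf{forest} is a commutative monomial in trees, so that
juxtaposition and powers of forests mean disjoint union. The empty
forest is $1$. Each tree is uniquely of the form $B_d(F)$, obtained by
joining the roots of a forest $F$ to a new root of colour $d$. We write
$\bullet_d=B_d(1)$.

The \textbf{size} $|F|$ of a forest is its number of vertices. Its
\textbf{degree} $\deg F\in\mathbb{N}^{(D)}$ counts the vertices of each
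colour. There are finitely many forests of each degree.

Let $W_R$ be the free $R$-module on $\cT$. The pre-Lie product $S\sous
T$ is the sum, over the vertices $v$ of $S$, of the trees obtained by
making the root of $T$ a child of $v$. This product is a right action
of the Lie algebra $W_R$ on itself. We call this module $W_\PL$.

Extend $\sous T$ to a derivation of the polynomial ring $R[\cT]$ and
put $F\triangleleft T=FT+F\sous T$. Then
\begin{equation}
  \label{root}
  B_d(F)\sous T=B_d(F\triangleleft T),
\end{equation}
so $\triangleleft$ is also a right action. Let $(\sU_R,*)$ be the
enveloping algebra of $W_R$. The map $u\mapsto 1\triangleleft u$ sends
$T_1*\dots*T_k$ to $T_1\cdots T_k$ plus forests with fewer trees. Since
ordered monomials span $\sU_R$, this map is a bijection onto $R[\cT]$.
We use it as an identification, so that
\begin{equation}
  \label{star}
  F*T=FT+F\sous T .
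\end{equation}
This is the Grossman--Larson algebra \cite{GL}. By (\ref{root}),
$W_\PL$ is the free right $\sU_R$-module on the $\bullet_d$, as in
\cite[Th. 3.3]{CL}.

Let us recall why $W_R$ is the free pre-Lie algebra on $D$ for every
$R$. Let $W'$ be the free one, and suppose that $W'\to W_R$ is
bijective in sizes less than $n$. The same then holds for the
enveloping algebras. As $D$ generates $W'$ as a right module over its
enveloping algebra, there are maps $RD\otimes(\sU_R)_{n-1}\to W'_n\to
(W_R)_n$, the first one onto and the composite bijective. So the second
one is bijective.

\subsection{Divided powers}
\label{divided}

A \textbf{cut} of a forest $K$ is a set of vertices that contains the
parent of each of its non-root elements. It has \textbf{type} $(F,G)$
if the forests induced on this set and on its complement are $F$ and
$G$. Let $c(F,G;K)$ be the number of cuts of $K$ of type $(F,G)$.

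The Connes--Kreimer Hopf algebra \cite{CK} is $\cH=\ZZ[\cT]$ with the
coproduct $\Delta K=\sum c(F,G;K)\,F\otimes G$ (the two factors are
often written in the other order). Let $\cA$ be its graded dual, with
dual basis $(e_F)$:
\begin{equation}
  e_F\,e_G=\sum_K c(F,G;K)\,e_K,\qquad
  \Delta e_K=\sum_{FG=K}e_F\otimes e_G .
\end{equation}
The primitive elements of $\cA$ form the Lie ring $L$ spanned by the
$e_T$ for $T\in\cT$. A subscript $R$ denotes extension of scalars, and
$L_R$ is the set of primitive elements of $\cA_R$.

There is a morphism of Hopf algebras \cite{panaite,hoffman}
\begin{equation}
  \label{nu}
  \nu:\sU_R\to\cA_R,\qquad \nu(F)=|\Aut F|\,e_F .
\end{equation}
Indeed, trees generate $\sU_R$ and are sent to primitive elements. In
both $\nu(F*T)$ and $\nu(F)\nu(T)$, the coefficient of $e_K$ counts the
ways of adjoining $T$ to $F$ as in (\ref{star}) together with an
isomorphism from the result to $K$. The map $\nu$ is bijective when
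$R=\QQ$.

The free pre-Lie algebra with divided powers is defined by taking
invariants of the symmetric groups instead of coinvariants
\cite{fresse,cesaro}. It has a basis of orbit sums indexed by $\cT$,
and the trace map sends $T$ to $|\Aut T|$ times its orbit sum. This
algebra is therefore $L_R$, and the trace map is $\nu$.

Over a field $\kk$ of characteristic $p$, let
$\overline{W}_\kk=\nu(W_\kk)$. By \cite[Th. A]{cesaro}, this is the
free restricted pre-Lie algebra on $D$. Here a pre-Lie algebra is
called restricted \cite{dzhu} if, for all $y$, the $p$-th power of the
operator $\sous y$ is the right multiplication by $(\cdots(y\sous
y)\cdots)\sous y$, with $p$ factors.

\section{A free monoid of forests}

We define a total order on forests by induction on the size. If
$|F|<|G|$, then $F<G$. Among forests of the same size:
\begin{itemize}
\item trees $B_d(F)$ are ordered lexicographically by the pair $(d,F)$;
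\item a forest with fewer trees is greater;
\item forests with the same number of trees are ordered
  lexicographically by their lists of trees $T_1\geq\dots\geq T_k$.
\end{itemize}

Next, we define a product $\odot$ on the set of forests. Put $1\odot
G=G$. If $F=T_1\cdots T_k$ with $T_1\geq\dots\geq T_k$ and
$T_1=B_d(F')$, put
\begin{equation}
  \label{odot}
  F\odot G=B_d(F'\odot G)\,T_2\cdots T_k .
\end{equation}
In words, one climbs in $F$ by always entering a greatest subtree, and
one grafts all the trees of $G$ on the leaf that is reached. Degrees
add under $\odot$, and $F\odot 1=F$. The greatest tree of $F\odot G$ is
$T_1\odot G=B_d(F'\odot G)$, since it is the only tree of maximal size
when $G\neq 1$. We keep the notations $T_i$, $d$ and $F'$ in the proofs
below.

A non-empty forest is \textbf{irreducible} if it is not the
$\odot$-product of two non-empty forests. By (\ref{odot}), the
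irreducible forests are
\begin{itemize}
\item the single vertices $\bullet_d$;
\item the forests $T_1\cdots T_k$, with $k\geq2$ and $T_1\geq\dots\geq
  T_k$, for which $T_1$ cannot be written $S\odot G$ with $G\neq1$ and
  $S$ a tree such that $S\geq T_2$.
\end{itemize}
In particular, a non-empty forest is irreducible if it has no edge, or
if its greatest tree is repeated. With one colour and
$\ell=B(\bullet)$, the irreducible forests of size at most $5$ are
\begin{equation}
  \label{list}
  \bullet,\quad \bullet^2,\quad \bullet^3,\quad \bullet^4,\quad \ell^2,\quad
  \bullet^5,\quad \ell^2\bullet,\quad B(\bullet^2)\,\ell .
\end{equation}

\begin{proposition}
  \label{monoid}
  Under $\odot$, forests form the free monoid on the irreducible
  forests.
\end{proposition}

\begin{proof}
  As the greatest tree of $F\odot G$ is $B_d(F'\odot G)$, one has
  \[
    (F\odot G)\odot K=B_d((F'\odot G)\odot K)\,T_2\cdots T_k .
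  \]
  Associativity follows by induction on $|F|$. Every forest is a
  product of irreducible ones, by induction on the size.

  For uniqueness we use Levi's classical criterion. Suppose that
  $F\odot G=E\odot K$ with $|F|\leq|E|$. We claim that $E=F\odot M$ and
  $G=M\odot K$ for some forest $M$. This is clear if $F=1$. Otherwise,
  compare the greatest trees of the two sides, and then the remaining
  trees. This gives $E=B_d(E')\,T_2\cdots T_k$ with $F'\odot G=E'\odot
  K$ and $|F'|\leq|E'|$. By induction, $E'=F'\odot M$ and $G=M\odot K$,
  and then $E=F\odot M$.

  If $F$ and $E$ are irreducible, then $M=1$, so that $F=E$ and $G=K$.
  Uniqueness of the factorization follows by induction.
\end{proof}

\begin{lemma}
  \label{monotone}
  If $F<E$, then $F\odot G<E\odot G$ and $G\odot F<G\odot E$.
\end{lemma}

\begin{proof}
  One can assume that $|F|=|E|$, and this size is positive.

  The first inequality is proved by induction on $|F|$. Multiplying on
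  the right by $G$ preserves the numbers of trees of $F$ and $E$, so
  one can assume that these numbers are equal. Let $T_1\leq S_1$ be the
  greatest trees of $F$ and $E$. If $T_1=S_1$, the comparison is
  decided by the other trees, which do not change. If $T_1<S_1$, then
  $T_1\odot G<S_1\odot G$. This is clear when their sizes or root
  colours differ, and is the induction hypothesis otherwise.

  The second inequality follows from (\ref{odot}) by induction on
  $|G|$, because for $G\neq1$ the two sides differ only by their
  greatest trees.
\end{proof}

\begin{proposition}
  \label{leading}
  The product $e_F\,e_G$ is the sum of $e_{F\odot G}$ and a linear
  combination of the $e_K$ with $K<F\odot G$.
\end{proposition}

\begin{proof}
  We use induction on $|F|$. The cases $F=1$ and $G=1$ are clear, so
  assume that both forests are non-empty. Consider a cut of type
  $(F,G)$ of a forest $K$.

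  The roots of $F$ are roots of $K$, so $K$ has at least $k$ trees. If
  it has more, then $K<F\odot G$. Otherwise $K=K_1\cdots K_k$, where
  the cut meets $K_i$ in $T_i$, and
  \[
    |K_i|\leq|T_i|+|G|\leq|T_1|+|G| .
  \]
  If $|K_i|<|T_1|+|G|$ for all $i$, then again $K<F\odot G$.

  In the remaining case, the complement of the cut lies in a single
  tree $K_i$, and $|T_i|=|T_1|$. Then $K_i$ is the only tree of maximal
  size in $K$, and $K_j=T_j$ for $j\neq i$. Write $T_i=B_b(E)$ and
  $K_i=B_b(K')$. The cut induces a cut of $K'$ of type $(E,G)$, so
  $K'\leq E\odot G$ by induction. With Lemma \ref{monotone}, this gives
  \[
    K_i\leq T_i\odot G\leq T_1\odot G .
  \]
  If one of these inequalities is strict, then $K<F\odot G$. If not,
  then $T_i=T_1$, $K'=F'\odot G$ and $K=F\odot G$.

  This discussion also shows that the cuts of $F\odot G$ of type
  $(F,G)$ are in bijection with the cuts of $F'\odot G$ of type
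  $(F',G)$. By induction, there is exactly one.
\end{proof}

\begin{theorem}
  \label{freealg}
  For every commutative ring $R$, the algebra $\cA_R$ is the free
  associative $R$-algebra on the elements $e_P$, where $P$ runs over
  the irreducible forests.
\end{theorem}

\begin{proof}
  By Proposition \ref{leading} and Lemma \ref{monotone}, a monomial
  $e_{P_1}\cdots e_{P_r}$ is $e_{P_1\odot\dots\odot P_r}$ plus smaller
  terms of the same degree. By Proposition \ref{monoid}, each forest
  occurs exactly once as a leading term. In each degree, the monomials
  are thus related to the basis $(e_F)$ by a finite unitriangular
  matrix.
\end{proof}

Let $\cA_+$ be the augmentation ideal of $\cA$ and let
$Q=\cA_+/\cA_+^2$. Its component $Q_\alpha$ of degree $\alpha$ is free
Abelian, and its rank $g_\alpha$ is the number of irreducible forests
of degree $\alpha$.

\begin{corollary}
  \label{anylift}
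  A family of homogeneous elements that lifts a basis of $Q_R$ freely
  generates $\cA_R$.
\end{corollary}

\begin{proof}
  The free algebra on this family maps onto $\cA_R$. In each degree,
  this is a surjection between free modules of the same finite rank.
\end{proof}

\section{Description of the Hopf algebra $\cA$}

Over $\ZZ$, the generators of $\cA$ cannot all be primitive. For
instance, with one colour, $e_\ell$ is equal to $-2e_{\bullet^2}$ in
$Q$. The right substitute for a primitive element is a sequence of
divided powers, also called a curve.

A \textbf{curve} of degree $\beta\neq0$ is a sequence of elements
$c_j\in\cA_{j\beta}$, for $j\geq1$, such that
\begin{equation}
  \Delta c_j=\sum_{i=0}^{j}c_i\otimes c_{j-i},
\end{equation}
where $c_0=1$. Let $a:\cH\to\ZZ$ be a ring morphism that vanishes on
the trees whose degree is not an integer multiple of $\beta$. Then
\begin{equation}
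  \label{character}
  c_j=\sum_{\deg F=j\beta}a(F)\,e_F
\end{equation}
is a curve. The values of $a$ on the trees of degree $j\beta$ can be
chosen freely. Changing them adds an arbitrary element of $L_{j\beta}$
to $c_j$ and does not affect the earlier terms.

We need two lemmas. The first one is a case of a classical fact about
commutative Hopf algebras \cite[\S4]{MM}.

\begin{lemma}
  \label{pthpower}
  Let $f\in\cH_{\FF_p}$ be primitive, with $\langle e_T,f\rangle=0$ for
  every tree $T$. Then $f=h^p$ for some primitive element $h$.
\end{lemma}

\begin{proof}
  The map $\partial_T=(\operatorname{Id}\otimes e_T)\Delta$ is a
  derivation, and $\partial_Tf=0$ by the hypotheses. For a tree $S$
  with $|S|\leq|T|$, one has $\partial_TS=\delta_{S,T}$. Suppose that
  some partial derivative $\partial f/\partial T$ is non-zero, and
  choose such a $T$ of maximal size. Then $\partial_Tf=\partial
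  f/\partial T$, a contradiction.

  So all partial derivatives of $f$ vanish, and $f=h^p$. The element
  $\Delta h-h\otimes1-1\otimes h$ has $p$-th power zero in a polynomial
  ring, hence is zero.
\end{proof}

The second one is a standard variant of Gasch\"utz's lifting lemma.

\begin{lemma}
  \label{lifting}
  Let $\pi:\ZZ^g\to C$ be a surjection onto a finite Abelian group that
  can be generated by fewer than $g$ elements. Then every generating
  $g$-tuple of $C$ is the image of a basis of $\ZZ^g$.
\end{lemma}

\begin{proof}
  The tuple defines a second surjection $\pi'$. Let $n$ be the exponent
  of $C$ and let $p^r>1$ be a maximal prime power dividing $n$. Both
  maps induce surjections from $(\ZZ/p^r)^g$ to $C/p^rC$. Choose
  elements $y_1,\dots,y_m$ of $C/p^rC$ lifting a basis of $C/pC$. They
  generate $C/p^rC$, and $m<g$.

  Preimages of the $y_i$ under $\pi$ are independent modulo $p$, so
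  they are part of a basis. After correcting the other vectors, this
  basis is sent to $(y_1,\dots,y_m,0,\dots,0)$. There is a similar
  basis for $\pi'$. The automorphism $\psi_p$ taking the second basis
  to the first satisfies $\pi\psi_p=\pi'$. Rescaling the last basis
  vector by a unit, one can assume that $\det\psi_p=1$.

  Since $\mathrm{SL}_g(\ZZ)\to\mathrm{SL}_g(\ZZ/n)$ is onto, the
  $\psi_p$ have a common lift $\psi\in\mathrm{SL}_g(\ZZ)$, and
  $\pi\psi=\pi'$.
\end{proof}

\begin{theorem}
  \label{curves}
  There is a family of curves whose terms freely generate the ring
  $\cA$.
\end{theorem}

\begin{proof}
  By Corollary \ref{anylift}, it is enough to find curves of the form
  (\ref{character}) whose terms of degree $\alpha$ give a basis of
  $Q_\alpha$, for every $\alpha\neq0$. We use induction on the size
  $|\alpha|$. At step $\alpha$, we choose the values of the existing
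  morphisms $a$ on the trees of degree $\alpha$, and we start new
  curves of degree $\alpha$. Steps of the same size do not interact.

  Suppose first that $\alpha=\deg\bullet_d^{\,j}$ with $j\leq3$. We
  take one curve of degree $\deg\bullet_d$, with $a(\bullet_d)=1$ and
  $a=0$ on the trees of size $2$ or $3$. Its $j$-th term is
  $e_{\bullet_d^j}$, which gives a basis of $Q_\alpha$ by (\ref{list}).

  Let now $\alpha$ be any other degree. Consider the curves already
  started whose degree $\beta$ satisfies $\alpha=j\beta$ for some
  $j\geq2$. Give their morphisms the provisional value $0$ on the trees
  of degree $\alpha$, and call $u_1,\dots,u_s$ the resulting terms of
  degree $\alpha$. Let $C$ be the quotient of $Q_\alpha$ by the image
  of $L_\alpha$. We prove three claims.

  \smallskip

  \emph{(i) One has $s\leq g_\alpha$.} The first terms of the curves of
  degree $\beta$ are linearly independent in $L_\beta$. So there are at
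  most as many such curves as trees of degree $\beta$. Hence $s$ is at
  most the number of forests of degree $\alpha$ of the form $T^j$ with
  $T\in\cT$ and $j\geq2$. All these forests are irreducible.

  \smallskip

  \emph{(ii) The group $C$ is finite and generated by the $u_i$.} Let
  $p$ be a prime. A non-zero linear form on $C/pC$ is a primitive
  element $f\in\cH_{\FF_p}$ of degree $\alpha$ orthogonal to all $e_T$.
  By Lemma \ref{pthpower}, $p$ divides $\alpha$ and $f=h^p$, where $h$
  is a non-zero linear form on $Q_{\alpha/p}\otimes\FF_p$. Therefore
  \begin{equation}
    \label{prank}
    \dim C/pC\leq g_{\alpha/p}\ \text{ if } p\mid\alpha,\qquad
    C/pC=0\ \text{ otherwise}.
  \end{equation}
  As $C$ is finitely generated, it is finite. By induction, the terms
  of degree $\alpha/p$ of the curves give a basis of $Q_{\alpha/p}$. So
  one of these curves has a morphism $a$ with $a(h)\neq0$ in $\FF_p$.
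  This curve provides one of the $u_i$, and $\langle
  u_i,f\rangle=a(h)^p\neq0$. Thus the $u_i$ span $C/pC$ for every $p$,
  and they generate $C$.

  \smallskip

  \emph{(iii) The group $C$ can be generated by fewer than $g_\alpha$
    elements.} The forest without edges shows that $g_\alpha\geq1$. By
  (\ref{prank}), it remains to see that $g_{\alpha/p}<g_\alpha$ for
  each prime $p$ dividing $\alpha$. The map $F\mapsto F^p$ sends all
  forests of degree $\alpha/p$ injectively to irreducible forests. If
  $|\alpha|>p$, the trees of degree $\alpha/p$ are reducible, and the
  strict inequality follows. If $|\alpha|=p$, then $g_{\alpha/p}=1$,
  and $p\geq5$ because the cases $p=2,3$ were treated first. The
  irreducible forests $\bullet^p$ and $\ell^2\bullet^{p-4}$ then show
  that $g_\alpha\geq2$.

  \smallskip

  By these claims, Lemma \ref{lifting} applies to $Q_\alpha\to C$ and
  to the $g_\alpha$-tuple $(u_1,\dots,u_s,0,\dots,0)$. It provides
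  elements $v_i\in L_\alpha$ such that
  \[
    u_1+v_1,\ \dots,\ u_s+v_s,\ v_{s+1},\ \dots,\ v_{g_\alpha}
  \]
  give a basis of $Q_\alpha$. We change the provisional values so that
  $u_i$ becomes $u_i+v_i$, and we start new curves with first terms
  $v_{s+1},\dots,v_{g_\alpha}$.
\end{proof}

The Hopf algebra freely generated by one curve is that of
noncommutative symmetric functions. So $\cA$ is a free product of
copies of this Hopf algebra. Its graded dual is described as follows;
see \cite[\S1.2]{kuhn} for this duality.

\begin{corollary}
  For every commutative ring $R$, the Hopf algebra $\cH_R$ is
  isomorphic to the quasi-shuffle Hopf algebra of the non-unital
  commutative algebra $\bigoplus_i t_iR[t_i]$, with one variable $t_i$
  for each curve.
\end{corollary}

By M\"obius inversion, the number of curves of degree $\alpha$ is
$\sum_{j\mid\alpha}\mu(j)\,g_{\alpha/j}$. With one colour, the numbers
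$g_n$ are $1,1,1,2,3,8,16,41,\dots$ and the numbers of curves are
$1,0,0,1,2,7,15,39,\dots$

\medskip

Remark: over a perfect field, Kuhn \cite{kuhn}, building on
\cite{GLM}, classifies the connected cocommutative Hopf algebras that
are free as algebras and satisfy a splitting condition. His examples
show that the algebra and coalgebra structures do not determine the
Hopf algebra in general. Claims (i) and (iii) are what allows one
family of curves to work for all primes at once.

\section{Homology in characteristic $p$}

In this section, $\kk$ is a field of characteristic $p>0$. We write $W$
and $\sU$ for $W_\kk$ and $\sU_\kk$, and we grade everything by the
size. The homology of the Lie algebra $W$ is
$H_q(W)=\Tor_q^{\sU}(\kk,\kk)$. Let $W^{(1)}\subset\sU$ be the span of
the forests $T^p$ for $T\in\cT$.

\begin{proposition}
  \label{commute}
  For every forest $F$ and every $u\in\sU$, one has $F^p*u=F^pu$. In
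  particular, the forests $F^p$ span a subalgebra $\sP$ of $\sU$, which
  is the polynomial algebra on $W^{(1)}$, and $\sU$ is a free left
  $\sP$-module.
\end{proposition}

\begin{proof}
  Since $\sous T$ is a derivation, $F^p\sous T=0$. By (\ref{star}), the
  map $u\mapsto F^pu$ commutes with the right multiplication by each
  tree. It is thus a morphism of right $\sU$-modules, and it sends $1$
  to $F^p$. The forests in which each tree occurs fewer than $p$ times
  form a basis of $\sU$ over $\sP$.
\end{proof}

Let $\sigma_q$ be the smallest possible total size of $q$ distinct
trees.

\begin{theorem}
  \label{homology}
  Let $q\geq2$. Then $H_q(W)$ vanishes in sizes less than $p\sigma_q$.
  In size $p\sigma_q$, it is isomorphic to the corresponding component
  of $\Lambda^q(W^{(1)})$, which is non-zero.
\end{theorem}

The filtration by the number of trees and the freeness of the tensor
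powers of $W_\PL$, both used below, are taken from \cite{chapoton}.

\begin{proof}
  Consider the right $\sU$-module $M=\kk\otimes_{\sP}\sU$. By
  Proposition \ref{commute}, change of rings and the Koszul resolution,
  \begin{equation}
    \label{shapiro}
    \Tor^{\sU}_q(M,\kk)\simeq\Tor^{\sP}_q(\kk,\kk)\simeq\Lambda^q(W^{(1)}).
  \end{equation}
  The first non-zero component of this space has size $p\sigma_q$.

  As a vector space, $M$ is the quotient of $\kk[\cT]$ by the ideal
  generated by the $T^p$. By (\ref{star}), the forests with at least
  $j$ trees span a submodule $M^j$, and $M/M^1=\kk$. The Lie algebra
  $W$ acts on $M^j/M^{j+1}$ by the derivations $\sous T$.

  The symmetrization map $S^j(W_\PL)\to W_\PL^{\otimes j}$, which sums
  over all $j!$ permutations, is a morphism of $W$-modules. It sends a
  monomial with multiplicities $m_i$ to $\prod m_i!$ times an orbit
  sum. Its kernel is thus spanned by the monomials with some $m_i\geq
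  p$. This gives exact sequences
  \begin{equation}
    \label{embed}
    0\to M^j/M^{j+1}\to W_\PL^{\otimes j}\to N_j\to0\qquad(j\geq1).
  \end{equation}
  The middle term is a free $\sU$-module. Indeed, $W_\PL$ is free, and
  over a cocommutative Hopf algebra the tensor product of a free module
  with any module is free; see \cite[\S3]{chapoton}.

  Suppose now that $H_q(W)$ vanishes in sizes less than $n$. Let $N$ be
  a graded module concentrated in positive sizes. Its filtration by
  size has trivial modules as quotients, so $\Tor^{\sU}_q(N,\kk)$
  vanishes in sizes at most $n$. This applies to $M^1$ and to all
  $N_j$. Since $q\geq2$, the sequence (\ref{embed}) gives
  \[
    \Tor^{\sU}_{q-1}(M^j/M^{j+1},\kk)\simeq\Tor^{\sU}_q(N_j,\kk).
  \]
  As $M^{n+1}$ is concentrated in sizes greater than $n$, it follows
  that $\Tor^{\sU}_{q-1}(M^1,\kk)$ also vanishes in sizes at most $n$.
  By the long exact sequence of $M^1\to M\to\kk$, the map
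  \[
    \Tor^{\sU}_q(M,\kk)\to H_q(W)
  \]
  is then bijective in sizes at most $n$. In view of (\ref{shapiro}),
  the theorem follows by induction on $n$, from $0$ to $p\sigma_q$.
\end{proof}

One has $\sigma_2=3$ for one colour and $\sigma_2=2$ otherwise. For
example, let $p=2$ and let $x,y$ be two single vertices. The elements
$x*x+x\sous x$ and $y*y+y\sous y$ commute by Proposition \ref{commute},
and this is the Lie relation
\begin{equation}
  [x,[y,[y,x]]]+[x,[x,y\sous y]]+[y,[y,x\sous x]]+[x\sous x,y\sous y]=0 .
\end{equation}

Remark: we do not compute $H_q(W)$ in sizes greater than $p\sigma_q$.

\section{Freeness of the Lie algebras}

It remains to go back from the Hopf algebra $\cA$ to Lie algebras.

\subsection{A general criterion}

Let $\kk$ be a field of characteristic $p>0$. The primitive elements of
a Hopf algebra over $\kk$ form a restricted Lie algebra, for the
commutator and the $p$-th power. Let $\su(\gog)$ be the restricted
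enveloping algebra of a positively graded restricted Lie algebra
$\gog$.

We use three results of Milnor and Moore \cite[\S3, \S4, \S6]{MM} on
connected graded Hopf algebras. The primitive elements of $\su(\gog)$
are exactly $\gog$. A morphism that is injective on primitive elements
is injective. A Hopf algebra is a free module over each graded Hopf
subalgebra. Our gradings carry no signs, which amounts to doubling the
degrees in \cite{MM}.

\begin{proposition}
  \label{criterion}
  Let $A$ be a connected graded Hopf algebra over $\kk$ that is free as
  a graded associative algebra. Then every graded restricted Lie
  subalgebra $\gog$ of its primitive elements is a free restricted Lie
  algebra.
\end{proposition}

\begin{proof}
  By the results just recalled, $\su(\gog)$ embeds in $A$, and $A$ is a
  free left module over it. Therefore
  \[
    \Tor_2^{\su(\gog)}(\kk,\kk)\simeq
    \Tor_2^{A}(\kk\otimes_{\su(\gog)}A,\kk)=0,
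  \]
  because $\kk$ has a free resolution of length $1$ over $A$. A
  connected graded algebra with $\Tor_2(\kk,\kk)=0$ is free on any
  minimal set $Y$ of homogeneous generators. Since $\gog$ generates
  $\su(\gog)$, one can take $Y\subset\gog$. The map from the free
  restricted Lie algebra on $Y$ to $\gog$ then induces an isomorphism
  of restricted enveloping algebras. Taking primitive elements shows
  that it is an isomorphism.
\end{proof}

\subsection{Application to pre-Lie algebras}

Define a linear map $\lambda$ from the span of the non-empty forests to
$W_\ZZ$, by induction on the number of trees:
\begin{equation}
  \lambda(T)=T,\qquad
  \lambda(T_1\cdots T_k)=\lambda\big((T_1\cdots T_{k-1})\sous T_k\big),
\end{equation}
where $k\geq2$ and $T_1\geq\dots\geq T_k$.

\begin{theorem}
  \label{main}
  Let $D$ be a non-empty set.
  \begin{enumerate}
  \item Let $R$ be a commutative ring. The free pre-Lie algebra $W_R$
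    on $D$ is a free Lie algebra if and only if $R$ is a $\QQ$-algebra.
    In that case, it is freely generated by the elements $\lambda(P)$,
    where $P$ runs over the irreducible forests.
  \item Let $\kk$ be a field of characteristic $p>0$. The free pre-Lie
    algebra with divided powers $L_\kk$ and the free restricted pre-Lie
    algebra $\overline{W}_\kk$ are free restricted Lie algebras, for
    the $p$-th power of $\cA_\kk$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $R$ is not a $\QQ$-algebra, some prime $p$ is not invertible in
  $R$. So $R$ maps onto a field $\kk$ of characteristic $p$. If $W_R$
  were free, then $W_\kk$ would be free and $H_2(W_\kk)$ would vanish.
  This contradicts Theorem \ref{homology}.

  For the converse, it is enough to treat $R=\QQ$. By (\ref{star}) and
  induction on $k$, a forest $F$ with $k\geq1$ trees is congruent to
  $(-1)^{k-1}\lambda(F)$ modulo the square of the augmentation ideal of
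  $\sU_\QQ$. The isomorphism (\ref{nu}) therefore sends $\lambda(P)$ to
  an element whose class in $Q_\QQ$ is $\pm|\Aut P|\,e_P$. By Corollary
  \ref{anylift}, the $\lambda(P)$ freely generate $\sU_\QQ$. They lie
  in $W_\QQ$, and taking primitive elements shows that they freely
  generate this Lie algebra.

  The statement on $L_\kk$ follows from Theorem \ref{freealg} and
  Proposition \ref{criterion}. The subalgebra $\nu(\sU_\kk)$ of
  $\cA_\kk$ is spanned by the $e_F$ such that $p$ does not divide
  $|\Aut F|$. Its intersection with $L_\kk$ is thus $\overline{W}_\kk$.
  So $\overline{W}_\kk$ is a graded restricted Lie subalgebra of
  $L_\kk$, and Proposition \ref{criterion} applies again.
\end{proof}

Remark: the isomorphism of Lie algebras in $\sym$-modules
$\operatorname{PreLie}\simeq\operatorname{Lie}\circ X$ of
\cite{chapoton} exists over no field of characteristic $p$. For odd
$p$, evaluating it on a vector space would contradict Theorem
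\ref{main}. For $p=2$, it would split the regular representation
$\operatorname{PreLie}(2)$ of $\sym_2$ into two lines.

\end{document}
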